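\documentclass[leqno, 12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title{Invariant Contact Pairs by Prescribed Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bande and Hadjar determined the singular sets of invariant Contact Pairs of type $(1,0)$ on principal $2$-torus bundles over closed orientable surfaces. Their construction rests on a lemma of Lutz. We give a short self-contained proof of their result, in which the pair is defined by one global formula and the surface is never cut into pieces. The method is to concentrate part of the curvature of a connection near the singular set, where it has almost no effect on the volume form. It also gives their existence theorem on mapping tori of circle bundles.
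\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the construction of invariant Contact Pairs on principal torus bundles. These structures were introduced by Bande and Hadjar \cite{BH}. On a $4$-manifold $M$, a \textit{Contact Pair} (C.P.) of type $(1,0)$ consists of two Pfaffian forms $\alpha$, $\eta$ such that
\[
d\alpha\wedge d\alpha=0,\qquad d\eta=0,\qquad
\alpha\wedge d\alpha\wedge\eta\ \text{ vanishes nowhere.}
\]

The local model of \cite{BH} comes from the classical theorem of Darboux. The main global result, which is our subject, concerns a principal $T^{2}$-bundle $\pi:M\rightarrow B$ over a closed, connected, orientable surface \cite[\S 8]{BH}. It says that $\pi^{-1}(\Sigma)$ is the \textit{singular set} of an invariant C.P. of type $(1,0)$ exactly in the following cases:

\begin{enumerate}
\item[(a)] $\Sigma=B$, and $B$ is a torus;
\item[(b)] $\Sigma$ is empty, and some characteristic class of the bundle is non-zero;
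\item[(c)] $\Sigma$ is a non-empty finite union of disjoint circles dividing $B$ into a positive and a negative part, the bundle being arbitrary.
\end{enumerate}

The difficulty lies in case (c). There the proof in \cite{BH} quotes from Lutz \cite{L} a function $h$ and a form $\beta$ such that $h^{-1}(0)=\Sigma$ and $\beta\wedge dh+h\,d\beta$ is an area form. This amounts to an invariant contact form on $B\times S^{1}$ with dividing set $\Sigma$, and several other constructions of such forms are now known. Ding and Geiges \cite{DG}, who work in all dimensions, normalize symplectic forms and connections on collars of the two parts and join them through a neck. Lisi \cite{Li} glues subharmonic functions. Cardona and Oms \cite{CO} glue local models along the levels of a Morse function.

We need neither the lemma of Lutz nor any decomposition of $B$. We take \textit{any} function $h$ with regular zero set $\Sigma$ and \textit{any} Riemannian metric on $B$, and we put
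\[
\alpha=h\,\theta^{1}-\ast dh,\qquad\eta=\theta^{2},
\]
where $(\theta^{1},\theta^{2})$ is a connection with $d\theta^{2}=0$. This is a C.P. if $d\theta^{1}$ is a large multiple of the area form. The integral of $d\theta^{1}$ is fixed by the bundle, so a correction is needed. But $d\theta^{1}$ enters the volume form only with the factor $h^{2}$, and a correction concentrated near $\Sigma$ does no harm. Lemma \ref{key} writes it down. The only global fact used in the construction is that a $2$-form of integral zero on $B$ is exact.

Several ingredients are borrowed. The expression $\beta+h\theta$ for invariant contact forms goes back to \cite{L}, and the use of connections with prescribed curvature to Kobayashi \cite{Kob} and Boothby and Wang \cite{BW}. The form $h\,dt-\ast dh$, with $h$ an eigenfunction of the Laplacian, appears in \cite{Kom} and \cite{Li}. The choice of $\eta$ and the examples in the easy cases (a) and (b) are essentially those of \cite{BH}. Our contribution is the choice of curvature in Lemma \ref{key}. Since it respects symmetries, it also replaces the extension theorem of Hadjar \cite{H} in the construction of C.P.'s on mapping tori (\S\ref{circle}). Our comparison of methods is with \cite{BH}, \cite{DG}, \cite{Li} and \cite{CO}; the results of \cite{L} and \cite{H} are described as they are quoted there.

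\smallskip

Everything below is smooth. Statements of \cite{BH} are numbered as in the arXiv version.

\section{Invariant C.P.'s on principal torus bundles}

Let $\pi:M\rightarrow B$ be a principal $T^{2}$-bundle over a closed, connected, oriented surface. Let $X_{1}$, $X_{2}$ be the fundamental vector fields of a basis of the Lie algebra of $T^{2}$. We identify forms on $B$ with their pull-backs to $M$. A product of such forms is zero if its degree exceeds $2$.

\subsection{Connections}\label{conn}

A connection is a pair of invariant Pfaffian forms $\theta^{1}$, $\theta^{2}$ with $\theta^{i}(X_{j})=\delta_{j}^{i}$. The curvatures $d\theta^{i}$ are $2$-forms on $B$, and the characteristic classes of the bundle are measured by the numbers $c_{i}=\int_{B}d\theta^{i}$. We shall use two standard normalizations.

\begin{enumerate}
\item[(i)] \textit{Every $2$-form on $B$ with integral $c_{i}$ is the curvature $d\theta^{i}$ of some connection.} Indeed, by de Rham's theorem it differs from a given $d\theta^{i}$ by $d\gamma$ for some Pfaffian form $\gamma$ on $B$, and we replace $\theta^{i}$ by $\theta^{i}+\gamma$. This can be done for $i=1,2$ independently.

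\item[(ii)] \textit{The basis $(X_{1},X_{2})$ may be rotated through any angle.} This preserves $X_{1}\wedge X_{2}$ and rotates the vector $(c_{1},c_{2})$. We never need the orbits of $X_{1}$ or $X_{2}$ to be closed.
\end{enumerate}

\subsection{The singular set}

\begin{definition}
Let $(\alpha,\eta)$ be an invariant C.P. of type $(1,0)$. The function $h=(\alpha\wedge\eta)(X_{1},X_{2})$ is invariant, so it is a function on $B$. If $\Sigma\subset B$ is its zero set, then $\pi^{-1}(\Sigma)$ is the \textit{singular set} of the pair.
\end{definition}

The precise meaning of case (c) is the following (cf. \cite[Condition 8.4]{BH}).

\begin{condition}\label{sign}
The set $\Sigma$ is a non-empty closed embedded $1$-dimensional submanifold of $B$, and the components of $B-\Sigma$ carry signs which are opposite on the two sides of each point of $\Sigma$.
\end{condition}

\begin{proposition}\label{nature}
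Let $(\alpha,\eta)$ be an invariant \textup{C.P.} of type $(1,0)$. If $\eta$ is a form on $B$, then $\Sigma=B$. Otherwise $\Sigma$ is empty or satisfies Condition \textup{\ref{sign}}.
\end{proposition}

\begin{proof}
As $\eta$ is closed and invariant, Cartan's formula shows that the functions $\eta(X_{i})$ are constant. Both vanish exactly when $\eta$ is a form on $B$, and then $h\equiv0$.

Otherwise we rotate the basis and divide $\eta$ by a constant to obtain $\eta(X_{1})=0$ and $\eta(X_{2})=1$. This does not change $\Sigma$. Now $h=\alpha(X_{1})$, and $i(X_{1})d\alpha=-dh$ by invariance. Therefore
\begin{equation}\label{contract}
i(X_{1})(\alpha\wedge d\alpha\wedge\eta)=(h\,d\alpha+\alpha\wedge dh)\wedge\eta.
\end{equation}
The left side vanishes nowhere, so $dh\neq0$ at every zero of $h$. If there are zeros, the sign of $h$ gives Condition \ref{sign}.
\end{proof}

\subsection{A family of pairs}\label{family}

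Suppose that $d\theta^{2}=0$, and write $\Phi=d\theta^{1}$. Given a function $h$ and a Pfaffian form $\beta$ on $B$, consider the invariant forms
\begin{equation}\label{pair}
\alpha=\beta+h\,\theta^{1},\qquad\eta=\theta^{2}.
\end{equation}
We have $(\alpha\wedge\eta)(X_{1},X_{2})=h$ and $d\alpha=dh\wedge\theta^{1}+(d\beta+h\Phi)$. Since $\dim B=2$, it follows that $d\alpha\wedge d\alpha=0$ and
\begin{equation}\label{vol}
\alpha\wedge d\alpha=\left(\beta\wedge dh+h\,d\beta+h^{2}\Phi\right)\wedge\theta^{1}.
\end{equation}
Hence, \textit{if the $2$-form in parentheses vanishes nowhere on $B$, then \eqref{pair} is an invariant} C.P. \textit{of type $(1,0)$ with $\Sigma=h^{-1}(0)$.}

\section{Existence theorems on principal torus bundles}

The three theorems of this section are Theorems 8.5, 8.6 and 8.7 of \cite{BH}. By Proposition \ref{nature}, they cover all possible singular sets.

\subsection{The case $\Sigma=B$}

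\begin{theorem}
The manifold $M$ carries an invariant \textup{C.P.} of type $(1,0)$ whose singular set is all of $M$ if and only if $B$ is a torus.
\end{theorem}

\begin{proof}
For such a pair, $\eta$ is a nowhere vanishing form on $B$ by Proposition \ref{nature}. So $B$ is a torus, by the Poincar\'{e}--Hopf theorem.

Conversely, let $x$, $y$ be angular coordinates on the torus $B$. With any connection, put $\alpha=\cos x\,\theta^{1}+\sin x\,\theta^{2}$ and $\eta=dy$. The curvatures are multiples of $dx\wedge dy$, so $d\alpha$ is divisible by $dx$ and has square zero. Moreover $\alpha\wedge d\alpha\wedge\eta=-\theta^{1}\wedge\theta^{2}\wedge dx\wedge dy$ and $h\equiv0$.
\end{proof}

\subsection{The case $\Sigma=\emptyset$}

\begin{theorem}
The manifold $M$ carries an invariant \textup{C.P.} of type $(1,0)$ whose singular set is empty if and only if $(c_{1},c_{2})\neq(0,0)$.
\end{theorem}

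\begin{proof}
Take such a pair, normalized as in \eqref{contract}, and put $V=\alpha\wedge d\alpha\wedge\eta$. If $c_{1}=c_{2}=0$, we can choose $\theta^{1}$ closed. Contracting the identity $\theta^{1}\wedge V=0$ with $X_{1}$ gives $V=\theta^{1}\wedge i(X_{1})V$. By \eqref{contract},
\[
h^{-2}V=\theta^{1}\wedge d(\alpha/h)\wedge\eta=-d\left(\theta^{1}\wedge(\alpha/h)\wedge\eta\right).
\]
This contradicts Stokes' theorem, because $h^{-2}V$ is a volume form on the closed manifold $M$.

Conversely, rotate the basis so that $c_{1}\neq0$ and $c_{2}=0$. By \S\ref{conn}, there is a connection with $d\theta^{2}=0$ and $d\theta^{1}$ nowhere zero. Take $h=1$ and $\beta=0$ in \S\ref{family}.
\end{proof}

\subsection{The case where $\Sigma$ is a union of circles}

This is the main case.

\begin{theorem}\label{main}
Let $\pi:M\rightarrow B$ be any principal $T^{2}$-bundle over a closed, connected, orientable surface, and let $\Sigma\subset B$ satisfy Condition \textup{\ref{sign}}. Then $\pi^{-1}(\Sigma)$ is the singular set of an invariant \textup{C.P.} of type $(1,0)$ on $M$.
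\end{theorem}

We first choose the curvature.

\begin{lemma}\label{key}
Let $h$ be a function on $B$ which has at least one zero and satisfies $dh\neq0$ at each of its zeros. For every real number $c$, there are a Pfaffian form $\beta$ and a $2$-form $\Phi$ on $B$ such that
\[
\int_{B}\Phi=c\qquad\text{and}\qquad\beta\wedge dh+h\,d\beta+h^{2}\Phi>0.
\]
\end{lemma}

\begin{proof}
Take a Riemannian metric of total area $1$, with area form $\omega$. Put $\beta=-\ast dh$ and write $\beta\wedge dh+h\,d\beta=u\,\omega$. At the zeros of $h$ we have $u=|dh|^{2}>0$. So the open sets $\{u+Ah^{2}>0\}$, which increase with $A$, cover $B$. By compactness, there are constants $A$ and $\delta>0$ with
\[
u+Ah^{2}\geq\delta\quad\text{on }B.
\]
For $\epsilon>0$, set
\begin{equation}\label{curv}
I_{\epsilon}=\int_{B}\frac{\omega}{h^{2}+\epsilon},\qquad
\Phi=\left(A+\frac{c-A}{I_{\epsilon}}\cdot\frac{1}{h^{2}+\epsilon}\right)\omega.
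\end{equation}
Then $\int_{B}\Phi=c$. Since $0\leq h^{2}/(h^{2}+\epsilon)\leq1$, we also have
\[
u\,\omega+h^{2}\Phi\geq\left(\delta-\frac{|c-A|}{I_{\epsilon}}\right)\omega.
\]
Near one of its zeros, $h$ is a coordinate function, so $h^{-2}$ is not integrable. By monotone convergence, $I_{\epsilon}\rightarrow\infty$ as $\epsilon\rightarrow0$. The right side is therefore positive for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{First step: an equation for $\Sigma$.} Cover $B$ by finitely many open sets $U_{j}$ carrying functions $h_{j}$ which have the prescribed sign on $U_{j}-\Sigma$ and vanish on $U_{j}\cap\Sigma$ with non-zero differential. One can use a transverse coordinate near a point of $\Sigma$, and the constant $\pm1$ near any other point. Put $h=\sum\rho_{j}h_{j}$, where $(\rho_{j})$ is a subordinate partition of unity. Then $h^{-1}(0)=\Sigma$. Along $\Sigma$, the form $dh=\sum\rho_{j}\,dh_{j}$ is positive on vectors pointing to the positive side, so it is not zero.

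\smallskip

\noindent\textit{Second step: the pair.} Rotate the basis so that $c_{2}=0$. Apply Lemma \ref{key} to $h$ and $c=c_{1}$ to obtain $\beta$ and $\Phi$. By \S\ref{conn}, there is a connection with $d\theta^{1}=\Phi$ and $d\theta^{2}=0$. By \S\ref{family}, the pair $(\beta+h\,\theta^{1},\theta^{2})$ is an invariant C.P. of type $(1,0)$ with singular set $\pi^{-1}(\Sigma)$.
\end{proof}

\begin{remark}
The proof prescribes more than the singular set. Every function on $B$ with non-empty regular zero set equals $(\alpha\wedge\eta)(X_{1},X_{2})$ for some invariant C.P. of type $(1,0)$.

It also gives the lemma of Lutz \cite[Lemma 8.8]{BH}. Take $c=0$ and write $\Phi=d\gamma$. Then $\beta^{\prime}=\beta+h\gamma$ satisfies
\[
\beta^{\prime}\wedge dh+h\,d\beta^{\prime}=\beta\wedge dh+h\,d\beta+h^{2}\Phi>0.
\]
\end{remark}

\begin{remark}
The divergence of $\int h^{-2}\omega$ is the reason why the bundle is unrestricted when $\Sigma$ is a union of circles, although it is restricted when $\Sigma$ is empty. The same divergence is familiar as the infinite area of Giroux's ideal Liouville domains (cf. \cite[\S 6]{DG}), and from the volume of desingularized $b^{2}$-symplectic forms \cite[\S 4]{GMW}.
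\end{remark}

\section{C.P.'s on mapping tori of circle bundles}\label{circle}

Theorem 7.4 of \cite{BH} provides an $S^{1}$-invariant contact form preserved by a finite order automorphism of a circle bundle. The automorphism is assumed to cover one of a special family of orientation preserving rotations of a surface of genus at least $2$. Formula \eqref{curv} gives this result for all surfaces and all finite groups at once.

\begin{theorem}
Let $N\rightarrow B$ be a principal $S^{1}$-bundle over a closed, connected, oriented surface. Let $G$ be a finite group of automorphisms of this principal bundle which preserve the orientation of $B$. Then $N$ carries a contact form invariant under both $S^{1}$ and $G$.
\end{theorem}

\begin{proof}
Take a function on $B$ equal to $0$ on one $G$-orbit and to $1$ on another, and average it over $G$. By Sard's theorem, the average has a regular value strictly between $0$ and $1$. Subtracting this value gives a $G$-invariant function $h$ as in Lemma \ref{key}.

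Let $c$ be the integral of the curvature of a connection on $N$, and carry out the proof of the lemma with a $G$-invariant metric. The forms $\beta=-\ast dh$ and $\Phi$ of \eqref{curv} are then $G$-invariant. As in \S\ref{conn}, there is a connection form with curvature $\Phi$. Its average $\theta$ over $G$ is a $G$-invariant connection form with the same curvature. The form $\alpha=\beta+h\theta$ is invariant under $S^{1}$ and $G$, and it is a contact form by the computation \eqref{vol}.
\end{proof}

For each $F\in G$, the pair $(\alpha,dt)$ on $N\times\mathbb{R}$ is invariant under $(p,t)\mapsto(F(p),t+1)$. It therefore descends to a C.P. of type $(1,0)$ on the mapping torus of $F$.

\end{document}
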